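# Bound complexes at arbitrary repulsion in a two-species Bose-Hubbard lattice: Infinite systems and finite-size crossover

Claude

*Autonomous unpublished manuscript*

## Abstract

We study few-body complexes in the two-species Bose-Hubbard model with intraspecies repulsion $U$, interspecies attraction $V$, and hoppings $J_x,J_y$. We prove that the infinite square lattice has a bound tetramer whenever $0<V\le 3.5\sqrt{J_xJ_y}$, at every anisotropy and every repulsion, including hard cores. Every complex of $N$ particles containing both species is bound for $V\le c\sqrt{J_xJ_y}/N^5$, and its energy in units of the dimer energy has a universal weak-coupling limit. For $U\le V$, balanced complexes of every size are bound in one and two dimensions. Finally, on an isotropic periodic $L\times L$ lattice, the tetramer region begins at $V\simeq2\pi J/\ln L$. The weakly correlated dimer phase found at weak attraction in two-dimensional exact diagonalization is therefore a finite-size effect.

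## I. Introduction

In an ultracold Bose-Bose mixture, interspecies attraction produces dimers, which can combine into the few-body precursors of quantum droplets [1]. Whether they do depends on dimension. On a line, two dimers bind only if the repulsion is less than about twice the attraction [2,3]. In the plane, numerical work on continuum models found all clusters with one to three atoms of each species to be bound once the ratio of scattering lengths exceeds about ten [4].

In optical lattices, the two-dimensional problem has been approached by exact diagonalization. Volante-Abovich, Isaule, and Morales-Molina [5] found tetramers and hexamers beyond a critical attraction, with nonuniversal energies. Gaur, Mukherjee, and Reimann [6] followed the crossover from one chain to an $8\times8$ lattice and showed that transverse hopping enlarges the tetramer region. They identified a corridor of weakly bound tetramers, about $3.2\lesssim V/J\lesssim8.4$ at $U=20J$, with unbound, weakly correlated dimers below it. They also found complexes of six and eight particles.

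The closest rigorous results concern other regimes. Kholmatov and Muminov [7] obtain lattice $N$-body bound states for purely attractive or purely repulsive forces. Frank and Seiringer [8], building on Ref. [9], prove universal energy ratios for continuum bosons when the entire potential tends to zero. Neither covers a weak attraction competing with a fixed, possibly infinite, repulsion. It thus remains to determine (1) whether the corridor has a lower edge on the infinite lattice, (2) how much transverse hopping suffices to overcome the repulsion, and (3) which larger complexes are bound.

In this work, we answer these questions analytically. The central result is that the corridor extends down to $V=0$ and up to $U=\infty$, and that $J_y\ge V^2/(12.25J_x)$ always suffices to bind a tetramer. We extend the binding to all particle numbers and find the exact rate at which the lower edge recedes with system size.

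Section II introduces the model and the tools. Section III treats the infinite lattice, Sec. IV treats finite lattices, and Sec. V concludes. Appendices A–D complete the proofs.

## II. Theoretical model

### A. Hamiltonian

We place $m$ bosons of species $A$ at sites $a_i\in\mathbb Z^2$ and $n$ bosons of species $B$ at sites $b_j\in\mathbb Z^2$, with $N=m+n$. Up to a constant per particle, the Hamiltonian of Ref. [6] is

$$
H=H_0+U\sum_\nu\delta_\nu-V\sum_\sigma\delta_\sigma ,\qquad H_0=\sum_{i=1}^N\epsilon(p_i), \tag{1}
$$

where $\epsilon(p)=2J_x(1-\cos p_x)+2J_y(1-\cos p_y)$ and $V=-U_{AB}>0$. The index $\nu$ runs over like pairs and $\sigma$ over unlike pairs. For any pair $\rho$, the operator $\tau_\rho$ restricts a wavefunction to configurations where that pair shares a site, and $\delta_\rho=\tau_\rho^\dagger\tau_\rho$.

We allow $0\le U\le\infty$, where $U=\infty$ imposes $\tau_\nu\Psi=0$. We write $\bar J=\sqrt{J_xJ_y}$ and $G_z=(H_0+z)^{-1}$. The letters $c,C$ denote positive constants, which are absolute except in Appendix D.

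### B. Wavefunctions and method

Trial states need not be symmetric. Replacing $\Psi$ by the root mean square of its like-particle permutations preserves the norm and the interaction energy and does not raise the kinetic energy.

For real $\Psi$ and $F$, we use the localization identity

$$
\langle F\Psi,(H+z)F\Psi\rangle=\langle F^2\Psi,(H+z)\Psi\rangle+\sum_{\{X,X'\}}J_{XX'}\Psi(X)\Psi(X')[F(X)-F(X')]^2 , \tag{2}
$$

where the sum runs over configurations joined by a hop of amplitude $J_{XX'}$.

The two-body problem is described by

$$
I_k(z)=\int\frac{d^2p}{(2\pi)^2}\frac1{[2\epsilon(p)+z]^k},\qquad g(z)=I_1(z). \tag{3}
$$

The dimer energy is $-D$, where $g(D)=1/V$. Its wavefunction $\phi$ has Fourier transform $(2\epsilon+D)^{-1}$. It is nonnegative, decays exponentially, and satisfies $\phi(0)=1/V$. Without an argument, $I_k$ means $I_k(D)$.

To screen the repulsion, we use the function $u_\zeta$ with Fourier transform $(2\epsilon+\zeta)^{-1}/g(\zeta)$. It obeys

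$$
0\le u_\zeta\le u_\zeta(0)=1,\qquad \langle u_\zeta,(2\epsilon+\zeta)u_\zeta\rangle=\frac1{g(\zeta)},\qquad \sum_r u_\zeta(r)=\frac1{\zeta g(\zeta)} . \tag{4}
$$

The next estimate adapts an argument of Dell'Antonio, Figari, and Teta [10].

**Lemma 1.** *For distinct pairs $\rho,\rho'$ and $z>0$, $\|\tau_\rho G_z\tau_{\rho'}^\dagger\|\le1/\bar J$. This remains true if $\tau_\rho$ restricts the pair to any fixed separation.*

*Proof.* Put $q=(\sqrt{J_x}\,p_x,\sqrt{J_y}\,p_y)$, so that $4|q|^2/\pi^2\le\epsilon\le|q|^2$. Choose particles $i\in\rho\setminus\rho'$ and $j\in\rho'\setminus\rho$. A matrix element is the momentum integral of $\hat\xi^*\hat\xi'/(H_0+z)$, where each function depends on the momenta of its own pair only through their sum. Use

$$
2|\hat\xi\hat\xi'|\le|\hat\xi|^2\frac{|q_j|}{|q_i|}+|\hat\xi'|^2\frac{|q_i|}{|q_j|}.
$$

In the first term, integration over $p_i$ at fixed pair momentum gives at most

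$$
\frac{\pi^2}{4\bar J}\int\frac{d^2q_i}{(2\pi)^2}\frac{|q_j|}{|q_i|(|q_i|^2+|q_j|^2)}=\frac{\pi^2}{16\bar J}.
$$

The second term is symmetric. A fixed separation only adds a phase. ∎

### C. Binding criterion

Let $E(m,n)$ be the bottom of the spectrum of $H$. It is nondecreasing in $U$, and $E(m,0)=E(0,n)=0$. We call $A_mB_n$ *bound* if

$$
E(m,n)<E(k,l)+E(m-k,n-l) \tag{5}
$$

for every division into two nonempty fragments. This extends the criterion $E_b=E(2,2)-2E(1,1)<0$ of Ref. [6] to all breakup channels.

**Lemma 2.** *The energies have the following properties.*

- *(a) For every $U$, $2E(m,n)\ge E(m,m)+E(n,n)$.*
- *(b) For $U=0$ and $m,n\ge1$, $|E(m,n)|/(mn)$ is nondecreasing in $m$ and in $n$.*
- *(c) For $U\le V$, $E(n,n)$ is concave in $n$.*

Part (a) uses Lieb's reflection argument [11]. Parts (b) and (c) use Hölder inequalities of the kind that Lee applied to attractive fermions [12]. The proofs are in Appendix B.

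## III. Bound complexes on the infinite lattice

### A. The tetramer

We first reduce four-body binding to an inequality between two-body integrals.

**Proposition 1.** *One has $E(2,2)<-2D$ if $U\le V$, or if*

$$
\frac1U+g\!\left(\frac{2I_1}{I_2}\right)>\frac{2I_2^2}{I_3}. \tag{6}
$$

*The same holds on a single chain and on a periodic lattice, with the corresponding integrals or sums in Eq. (3).*

*Proof.* We use translation-invariant functions and sum over configurations with $a_1=0$. Define

$$
\mathcal Q[\Phi]=\sum\Phi\,(H+2D)\Phi,\qquad \mathcal E[\chi]=\langle\chi,(H_0+2D)\chi\rangle .
$$

*Exchange attraction.* Consider two dimers at rest,

$$
\Psi=\phi(a_1-b_1)\phi(a_2-b_2)+\phi(a_1-b_2)\phi(a_2-b_1).
$$

For an unlike pair $\sigma$, let $\psi_\sigma$ be the product in which $\sigma$ forms a dimer and $\bar\psi_\sigma$ the other product. Then $(H_0+2D)\Psi=V\sum_\sigma\delta_\sigma\psi_\sigma\ge0$, and Fourier transformation gives

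$$
V\langle\psi_\sigma,\delta_\sigma\bar\psi_\sigma\rangle=I_3,\qquad \|\tau_\sigma\bar\psi_\sigma\|^2=I_2^2,\qquad \|\tau_\nu\Psi\|^2=4I_2^2 .
$$

Expanding $\mathcal Q$ and completing a square, we obtain, for any summable $\chi$,

$$
\mathcal Q[\Psi-\chi]=-4I_3+\mathcal E[\chi]-V\sum_\sigma\|\tau_\sigma(\bar\psi_\sigma-\chi)\|^2+U\sum_\nu\|\tau_\nu(\Psi-\chi)\|^2 . \tag{7}
$$

For $U=\infty$, the function $\Psi-\chi$ must vanish at like contacts, and the last term is omitted.

With $\chi=0$, Eq. (7) equals $-4I_3-4VI_2^2+8UI_2^2$. The Cauchy–Schwarz inequality gives $I_3>I_2^2/I_1=VI_2^2$, so this is negative for $U\le V$.

*Screening the repulsion.* For a summable function $Y$, take $\chi=\min(\Psi,Y)$ and write $Y=\chi+v$ with $v\ge0$. Wherever $v>0$, we have $\chi=\Psi$, and $\chi\le\Psi$ everywhere. Since the hopping matrix elements are negative, $(H_0+2D)\chi\ge(H_0+2D)\Psi\ge0$ on the support of $v$. Hence $\mathcal E[\chi]\le\mathcal E[Y]$, and $\Phi=\max(\Psi-Y,0)$ satisfies

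$$
\mathcal Q[\Phi]\le-4I_3+\mathcal E[Y]+U\sum_\nu\|\tau_\nu\Phi\|^2 . \tag{8}
$$

For a function $h$ of two sites, define

$$
\chi_A=u_\zeta(a_2-a_1)\,h(b_1-a_1,b_2-a_1),
$$

and define $\chi_B$ by exchanging the species. If momenta $p$ and $P$ are independent and the distribution of $p$ is even in each component, then $\langle\epsilon(p+P)\rangle\le\langle\epsilon(p)\rangle+\langle\epsilon(P)\rangle$. This follows from $1-xy\le(1-x)+(1-y)$ for $x,y\le1$. Applying it to the recoil of particle $a_1$ and using Eq. (4), we get

$$
\mathcal E[\chi_A]\le\frac{\|h\|^2}{g(\zeta)}\quad\text{if}\quad \zeta\ge2D+\langle\epsilon(p_1)+\epsilon(p_2)+\epsilon(p_1+p_2)\rangle_h . \tag{9}
$$

Here the average uses the normalized momentum distribution of $h$. Comparing site by site and bond by bond also gives $\mathcal E[\max(\chi_A,\chi_B)]\le\mathcal E[\chi_A]+\mathcal E[\chi_B]$.

Now choose $h(r,r')=2\phi(r)\phi(r')$, so that $\chi_A=\Psi$ when $a_1=a_2$. Since $\langle2\epsilon+D\rangle_\phi=I_1/I_2$, the same inequality for $\epsilon$ shows that $\zeta=2I_1/I_2$ is admissible in Eq. (9). Take $Y=t\max(\chi_A,\chi_B)$ with $0\le t\le1$. Then $\Phi\le(1-t)\Psi$ at like contacts, and

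$$
\mathcal Q[\Phi]\le-4I_3+8I_2^2\left[\frac{t^2}{g(\zeta)}+U(1-t)^2\right].
$$

The minimum of the bracket is $1/[g(\zeta)+1/U]$, with $t=1$ for hard cores. Condition (6) therefore gives $\mathcal Q[\Phi]<0$.

*Normalization.* On a periodic lattice the proof is complete. On an infinite lattice we use a logarithmic cutoff, the usual mechanism of weak binding in low dimensions [13]. Let $f_R(r)$ equal $1$ for $|r|\le R$, equal $0$ for $|r|\ge R^2$, and be linear in $\ln|r|$ between these radii. Apply Eq. (2) with $F=f_R(a_2-a_1)$.

The first term tends to $\mathcal Q[\Phi]$, because the defining sum converges absolutely. The second is $O(1/\ln R)$, because $\sum_{b_1,b_2}\Phi^2\le4I_2^2$ at every value of $a_2-a_1$. Thus $f_R\Phi$ has energy below $-2D$ for large $R$. Multiplying it by a sufficiently broad function of $a_1$ gives a normalizable trial state with the same property. ∎

**Theorem 1.** *On the infinite square lattice, the tetramer $A_2B_2$ is bound for all $J_x,J_y>0$, all $0\le U\le\infty$, and*

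$$
0<V\le3.5\sqrt{J_xJ_y}.
$$

*Proof.* Appendix A shows that throughout this range

$$
\frac{2I_2^2}{I_3}<\frac{0.171}{\bar J}<g\!\left(\frac{2I_1}{I_2}\right).
$$

Condition (6) thus holds for every $U$, and $E(2,2)<2E(1,1)<0$. For breakup into a trimer and an atom, Lemma 2(a) gives $E(2,1)=E(1,2)\ge[E(2,2)+E(1,1)]/2>E(2,2)$. The remaining channel, $AA+BB$, has zero energy. ∎

For isotropic hopping, Theorem 1 covers the whole interval $V\lesssim3.2J$ assigned to weakly correlated dimers at $U=20J$ in Ref. [6].

### B. Complexes with larger particle number

**Theorem 2.** *There are numbers $\beta_{mn}\ge mn$, depending only on $m,n\ge1$, such that for all $J_x,J_y>0$, all $0\le U\le\infty$, and $V\le c\bar J/N^4$,*

$$
\left|\frac{E(m,n)}{\beta_{mn}E(1,1)}-1\right|\le CN^4\frac V{\bar J}. \tag{10}
$$

*If $V\le c\bar J/N^5$, the complex $A_mB_n$ is bound.*

The $\beta_{mn}$ are the energy ratios of the zero-range continuum problem without like-particle interactions. The numerical values in Ref. [4] include $\beta_{12}\approx2.39$ and $\beta_{22}\approx10.69$.

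*Proof.* Set $\bar J=1$, and let $-z_{mn}(V)$ be the energy at $U=0$. Appendix C shows that

$$
z_{mn}=\beta_{mn}D\,[1+O(N^4V)],\qquad g(z_{mn})\ge\frac1{2V}. \tag{11}
$$

Lemma 2(b) then gives $\beta_{mn}\ge mn$. We next show that hard cores change the energy by a relative amount $O(N^4V)$.

Write $z=z_{mn}$, and let $\Psi$ run through real normalized states with $\|(H+z)\Psi\|\to0$ at $U=0$. All operators are bounded, and we omit terms that vanish along this sequence. With $\xi_\sigma=V\tau_\sigma\Psi$, we have $\Psi=G_z\sum_\sigma\tau_\sigma^\dagger\xi_\sigma$.

Define $V'$ by $1/V'=1/V-1$, so that $V'-V\ge V^2$. Equations (11) and (A2) give $z_{mn}(V')\le Cz$. Using $\Psi$ as a trial state at coupling $V'$, we find

$$
\sum_\sigma\|\xi_\sigma\|^2\le(V'-V)\sum_\sigma\|\tau_\sigma\Psi\|^2\le z_{mn}(V')-z\le Cz .
$$

By Lemma 1, the probability that a like pair $\nu$ has any prescribed separation $r_\nu$ is therefore at most $(\sum_\sigma\|\xi_\sigma\|)^2\le CN^2z$.

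Let $F=1-\max_\nu u_z(r_\nu)$, with $F=1$ if there is no like pair. Then $F\Psi$ obeys the hard-core constraint. Equations (2), (4), and (11) yield

$$
\langle F\Psi,(H+z)F\Psi\rangle\le CN^4z\,\langle u_z,2\epsilon u_z\rangle\le CN^4Vz,
$$

$$
\|F\Psi\|^2\ge1-CN^4z\sum_r u_z(r)\ge1-CN^4V .
$$

By monotonicity in $U$,

$$
-z_{mn}\le E(m,n)\le-z_{mn}(1-CN^4V). \tag{12}
$$

Together with Eq. (11), this proves Eq. (10).

For any division into fragments, monotonicity in $U$ and Lemma 2(b) give

$$
E(k,l)+E(m-k,n-l)\ge-\frac{kl+(m-k)(n-l)}{mn}\,z_{mn}\ge-\Big(1-\frac1N\Big)z_{mn}.
$$

The last step holds because a division separates at least $\min(m,n)$ unlike pairs. Comparison with Eq. (12) proves binding when $CN^5V<1$. ∎

### C. Balanced complexes for $U\le V$

In Ref. [6], the bound region shrinks as particles are added. The next result limits that shrinkage for all particle numbers.

**Theorem 3.** *If $0\le U\le V$, every $A_nB_n$ is bound, both on a single infinite chain and on the infinite square lattice.*

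*Proof.* Put $e_n=E(n,n)$. By Lemma 2(c), the increments $e_n-e_{n-1}$ are nonincreasing. Proposition 1 makes the second increment strictly smaller than the first. Hence $e_n<e_k+e_{n-k}$ for $0<k<n$. Lemma 2(a) gives

$$
E(k,l)+E(n-k,n-l)\ge\tfrac12(e_k+e_{n-k})+\tfrac12(e_l+e_{n-l}).
$$

This exceeds $e_n$ unless both $k$ and $l$ belong to $\{0,n\}$. The only such division separates the two species and has energy $0>e_n$. ∎

## IV. Finite-size crossover

On a finite lattice, the repulsion between two dimers cannot be reduced indefinitely by spreading them out. This produces the lower edge of the corridor.

**Theorem 4.** *Consider a periodic $L\times L$ lattice with $J_x=J_y=J$. Fix $0<U\le\infty$ and $0<\delta<1$. For all sufficiently large $L$,*

$$
E_b>0\quad\text{if}\quad 0<V\le\frac{(2\pi-\delta)J}{\ln L},\qquad\qquad
E_b<0\quad\text{if}\quad\frac{(2\pi+\delta)J}{\ln L}\le V\le3.5J .
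$$

The proof is in Appendix D. The edge lies where the effective repulsion and attraction at the scale of the lattice are equal. Because it recedes only logarithmically, it can appear nearly converged on the lattices accessible to exact diagonalization.

For $L=8$, the leading term is $3.0J$, close to the value $3.2J$ in Ref. [6]. This comparison is only indicative, since Theorem 4 is asymptotic and the quoted value uses open boundaries.

## V. Conclusions

We have shown that any nonzero transverse hopping lets a weak interspecies attraction overcome an arbitrarily strong intraspecies repulsion. The tetramer is bound for $V\le3.5\sqrt{J_xJ_y}$, and every larger mixed complex is bound in an interval of $V$ that shrinks at most polynomially with $N$. In this limit the energy ratios are independent of repulsion and anisotropy. The critical attraction seen on finite square lattices vanishes as $2\pi J/\ln L$.

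The constant $3.5$ and the power $N^{-5}$ are sufficient conditions, and we do not claim that they are optimal. We have not located the upper edge of the corridor or treated strips of finite width. It also remains open whether one fixed attraction binds hard-core balanced complexes of every size.

## Appendix A: Two-body integrals

Set $\bar J=1$ and define

$$
S=8(J_x+J_y)\ge16,\qquad w=z(z+S),\qquad s=\sqrt{w+64},\qquad \kappa=\sqrt w/s .
$$

With $\Delta=(\cos^2\theta+\kappa^2\sin^2\theta)^{1/2}$, the complete elliptic integrals are $\mathsf K=\int_0^{\pi/2}\Delta^{-1}d\theta$ and $\mathsf E=\int_0^{\pi/2}\Delta\,d\theta$. The Green function of the rectangular lattice is [14]

$$
g(z)=\frac{2\mathsf K}{\pi s}=\frac1{\mathrm{AGM}(s,\sqrt w)}, \tag{A1}
$$

where AGM is the arithmetic-geometric mean. Expanding $\mathsf K$ gives, uniformly in the anisotropy,

$$
g(z)=\frac1{8\pi}\ln\frac{1024}{Sz}+O\Big(Sz\ln\frac1{Sz}\Big),\qquad Sz\le\tfrac12 . \tag{A2}
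$$

Now put $z=D$. The derivative $w'=2D+S$ satisfies $w'^2=S^2+4w\ge4s^2$. Differentiating Eq. (A1), and using $d\mathsf E/dw=(\mathsf K-\mathsf E)/(2s^2)$ and $\mathsf E\ge1$, gives

$$
I_2=\frac{w'\mathsf E}{\pi ws},\qquad
\frac{2I_3}{I_2}=w'\left[\frac1w+\frac1{2s^2}-\frac{\mathsf K-\mathsf E}{2s^2\mathsf E}\right]-\frac2{w'}\ge\frac{w'}w\Big(1-\frac{\kappa^2\mathsf K}2\Big).
$$

The pointwise bound $\Delta\le\cos\theta+\kappa^2/\Delta$ also gives $\mathsf E\le1+\kappa^2\mathsf K$.

At $w=0.8$, we have $\kappa=1/9$ and

$$
V=\frac{\mathrm{AGM}(18,2)}{\sqrt5}=\frac{\mathrm{AGM}(8,\sqrt{60})}{\sqrt5}>3.52,\qquad \mathsf K=\frac{\pi s}{2V}<3.6 .
$$

The quantities $V$ and $\kappa\mathsf K$ increase with $w$, and hence so do $\kappa^2\mathsf K$ and $w\mathsf K$. Thus $V\le3.5$ implies $\kappa^2\mathsf K<2/45$ and $w\mathsf K<2.88$. Since $s\ge8$,

$$
\frac{2I_2^2}{I_3}\le\frac{4\mathsf E}{\pi s(1-\kappa^2\mathsf K/2)}<\frac{47}{88\pi}<0.171 .
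$$

For $\zeta=2I_1/I_2=4w\mathsf K/(w'\mathsf E)$, we have $S\zeta<11.52$ and $\zeta<0.72$. Therefore $\zeta(\zeta+S)<12.25$, and Eq. (A1) gives

$$
\frac1{g(\zeta)}<\mathrm{AGM}(\sqrt{76.25},\,3.5)<\frac{6.117+5.529}2<5.83<\frac1{0.171}.
$$

These are the bounds used in Theorem 1.

## Appendix B: Energy inequalities

We prove Lemma 2 by confining the particles to a finite box and then letting the box grow. The energies converge to their infinite-lattice values.

**(a)** Write a real ground state in Schmidt form, $\sum_ic_i\,\alpha_i\otimes\alpha_i'$ with $c_i\ge0$. Use $\sum_ic_i\,\alpha_i\otimes\alpha_i$ and $\sum_ic_i\,\alpha_i'\otimes\alpha_i'$ as trial states for $(m,m)$ and $(n,n)$. The average of their single-species energies equals that of the original state.

The original interspecies energy is

$$
-V\sum_{r,i,j}c_ic_j\,\langle\alpha_i,\hat n_r\alpha_j\rangle\langle\alpha_i',\hat n_r\alpha_j'\rangle ,
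$$

where $\hat n_r$ counts particles at site $r$. By $2xy\le x^2+y^2$, it is at least the average of the two new interspecies energies.

**(b)** Let $Z(m,n)=\mathrm{Tr}\,e^{-tH}$ for distinguishable particles, so that $E=-\lim_{t\to\infty}t^{-1}\ln Z$. At $U=0$, the Feynman–Kac formula gives $Z=\int y^m\,d\mu_n$. Here $\mu_n$ is a positive measure on the $B$ world lines, and $y>0$ is the partition function of one $A$ particle in their potential.

By Hölder's inequality, $E(m,n)$ is concave in $m$. Since $E(0,n)=0$ on the infinite lattice, $|E(m,n)|/m$ is nondecreasing. The same argument applies to $n$.

**(c)** The interaction on one site is

$$
\frac{U+V}4(\hat n_A-\hat n_B)^2-\frac{V-U}4(\hat n_A+\hat n_B)^2-\frac U2(\hat n_A+\hat n_B).
$$

For $U\le V$, decouple the two squares in each Trotter step with real Gaussian fields $\omega_1,\omega_2$. The species then move in the complex-conjugate potentials $\omega_2\pm i\omega_1$. The hopping is real, so their one-particle partition functions are complex conjugates, $y$ and $y^*$. Thus $Z(n,n)$ is a limit of Gaussian averages $e^{tUn}\langle|y|^{2n}\rangle$. These are log-convex in $n$, which proves concavity. ∎

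## Appendix C: The zero-range limit

We prove Eq. (11) with $\bar J=1$, $U=0$, and $N^4V\le c$. We may assume $J_y\le J_x$, so that $8\le SJ_y\le16$. Write $z=z_{mn}\ge D$.

By the Birman–Schwinger principle, the operator matrix $(\tau_\sigma G_z\tau_{\sigma'}^\dagger)$ has spectral maximum $1/V$. Decompose it as $g(z)-\mathcal D+\mathcal O$, where $\mathcal O$ is the off-diagonal part. Lemma 1 gives $\|\mathcal O\|\le N^2$.

Let $P$ be the pair momentum and $p_l$ the spectator momenta. The diagonal part is multiplication by

$$
g(z)-\mathcal D=\int\frac{d^2k}{(2\pi)^2}\frac1{\epsilon(k)+\epsilon(P-k)+\sum_l\epsilon(p_l)+z}. \tag{C1}
$$

Convexity of $1/x$ gives $\mathcal D\ge0$. Hence $1/(2V)\le1/V-N^2\le g(z)\le1/V$, and therefore $Sz\le Ce^{-4\pi/V}$.

Use the rescaled momenta of Lemma 1, with $Q$ corresponding to $P$, and put $T=|Q|^2/2+\sum_l|q_l|^2$. Define $\mathcal D_c=(8\pi)^{-1}\ln(1+T/z)$. Define $\mathcal O_c$ like $\mathcal O$, but with dispersion $|q|^2$ and momenta in $\mathbb R^2$. The proof of Lemma 1 also gives $\|\mathcal O_c\|\le N^2$.

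By dilation, the spectral maximum $\mu_{mn}$ of $\mathcal O_c-\mathcal D_c$ depends only on $m$ and $n$. The number $\beta_{mn}=e^{8\pi\mu_{mn}}$ is the zero-range energy ratio in the Skornyakov–Ter-Martirosyan formulation [8,10]. We compare the lattice and continuum operators using the set $\Omega=\{T\le V^2J_y\}$.

*Inside $\Omega$.* The pair and spectator momenta are $O(V)$. Shifting $k$ by $P/2$ shows that Eq. (C1) equals $[1+O(V^2)]\,g(z+T)$. By Eq. (A2), $\mathcal D=\mathcal D_c+O(V)$.

In an off-diagonal element between functions supported in $\Omega$, all $N$ momenta are $O(V)$. There are no umklapp processes, and the lattice and continuum kernels have ratio $1+O(V^2)$. The proof of Lemma 1 bounds absolute values, so the restricted operators differ by $O(N^2V^2)=O(V)$.

*Outside $\Omega$.* Since $\epsilon(k)+\epsilon(P-k)\ge\epsilon(P)/2$, the denominator in Eq. (C1) is at least $\epsilon(k)/2+2T/\pi^2$. The integral is thus at most $4g(8T/\pi^2)\le C\ln(1/V)$, and $\mathcal D\ge1/(4V)$. The bound on $Sz$ also gives $\mathcal D_c\ge1/(4V)$.

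For either operator, let $\mu_\Omega$ be its maximum restricted to $\Omega$. Concentrating a single component near $T=0$ shows that $\mu_\Omega\ge0$. For a vector with parts $\xi_<$ inside and $\xi_>$ outside $\Omega$, the quadratic form is at most

$$
\mu_\Omega\|\xi_<\|^2+2N^2\|\xi_<\|\,\|\xi_>\|-\frac{\|\xi_>\|^2}{8V}\le(\mu_\Omega+8N^4V)\|\xi_<\|^2 .
$$

Restriction to $\Omega$ therefore changes each maximum by $O(N^4V)$. It follows that $g(D)-g(z)=\mu_{mn}+O(N^4V)$, and Eq. (A2) gives Eq. (11). ∎

## Appendix D: Periodic lattices

We prove Theorem 4 with $J=1$. Constants may depend on $U$ and $\delta$. A tilde denotes omission of the zero-momentum mode. Comparing sums with integrals gives, for $0\le z\le1$,

$$
\tilde I_1(z)=\frac1{8\pi}\ln\frac1{z+L^{-2}}+O(1),\qquad \tilde I_k(z)\asymp(z+L^{-2})^{1-k}\quad(k=2,3). \tag{D1}
$$

The lower bound on $\tilde I_1$ holds trivially for $z>1$ as well.

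Put $\gamma=\ln L/(4\pi)$ and $\alpha=1/(L^2D)$. The dimer equation is $1/V=\alpha+\tilde I_1(D)$. For $\alpha\ge1$, it becomes $1/V=\alpha+\gamma+O(1)$. The two ranges in Theorem 4 thus imply $\alpha\ge(1+c)\gamma$ and $\alpha\le(1-c)\gamma$, respectively.

*No binding for $\alpha\ge(1+c)\gamma$.* Let $\tilde G$ be $G_{2D}$ without the constant four-body mode. Its off-diagonal contact blocks have norm at most $C$, by the proof of Lemma 1 with weights $|p|+1/L$.

Its diagonal blocks are at most $\gamma+C$. In the sum corresponding to Eq. (C1), the terms $k=0$ and $k=P$ contribute $O(1)$, and convexity bounds the rest by $\tilde I_1(0)$.

For a real four-body state $\Phi$, define

$$
\xi_\sigma=V\tau_\sigma\Phi,\qquad x=\sum_\sigma\langle e,\xi_\sigma\rangle,\qquad \eta=\frac x4\,e,\qquad \Xi=\sum_\sigma\tau_\sigma^\dagger\xi_\sigma-\sum_\nu\tau_\nu^\dagger\eta ,
$$

where $e$ is the normalized constant function of three sites. Write $\|\xi\|^2=\sum_\sigma\|\xi_\sigma\|^2$. Then $x^2\le4\|\xi\|^2$ and $2\|\eta\|^2\le\|\xi\|^2/2$. Completing squares in the kinetic and repulsive terms gives

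$$
\langle\Phi,(H+2D)\Phi\rangle\ge\frac{\|\xi\|^2}V-\frac{2\|\eta\|^2}U-\langle\Xi,G_{2D}\Xi\rangle .
$$

The constant mode contributes $\alpha x^2/8\le\alpha\|\xi\|^2/2$ to the last expectation value. The other modes contribute at most $\frac32(\gamma+C)\|\xi\|^2$. The right side is therefore at least $\frac12(\alpha-\gamma-C)\|\xi\|^2$, which is positive if $\xi\ne0$. If $\xi=0$, the attraction vanishes and positivity is immediate. Hence $E_b>0$.

*Binding for $\gamma/3\le\alpha\le(1-c)\gamma$.* Write $\phi=\alpha+\tilde\phi$. Then $\|\tilde\phi\|^2\le CL^2$ and $\langle\phi,\epsilon\phi\rangle\le C\gamma$.

In Eq. (9), take $h(r,r')=2\phi(r)\phi(r')-\alpha^2$, for which $\|h\|^2=L^4\alpha^4[1+o(1)]$. Since $\epsilon(p_1+p_2)\le2\epsilon(p_1)+2\epsilon(p_2)$, the required lower bound on $\zeta$ is $O(L^{-2}/\gamma)$. We may thus choose $\zeta=L^{-2}$, with $g(\zeta)=\gamma+O(1)$.

Use Eq. (8) with $Y=\alpha^2+\max(\chi_A,\chi_B)$. Then $Y\ge\Psi$ at like contacts, so $\Phi$ obeys the hard-core constraint. The three contributions to $\mathcal E[Y]$ are as follows.

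- The constant contributes $2DL^6\alpha^4=2L^4\alpha^3$.
- The maximum contributes at most $2L^4\alpha^4[1+o(1)]/\gamma$.
- The cross term is at most $8D\alpha^2\sum|h|\sum u_\zeta=O(L^4\alpha^3/\gamma)$.

The zero mode gives $I_3\ge L^4\alpha^3$. Therefore

$$
\mathcal Q[\Phi]\le2L^4\alpha^3\left[\frac\alpha\gamma-1+o(1)\right]<0 .
$$

*Binding for $\alpha\le\gamma/3$.* First let $V$ be small. Separating the zero mode and applying the Cauchy–Schwarz inequality gives $I_2^2/I_3\le\alpha+\tilde I_2^2/\tilde I_3\le\alpha+C$.

By Eq. (D1), $\zeta=2I_1/I_2\le C(D+L^{-2})/V$, and hence

$$
g(\zeta)\ge\frac1V-\alpha-\frac1{8\pi}\ln\frac1V-C .
$$

The dimer equation also gives $4\alpha\le1/V+C$. Combining these bounds,

$$
g(\zeta)-\frac{2I_2^2}{I_3}\ge\frac1{4V}-\frac1{8\pi}\ln\frac1V-C .
$$

This is positive for $V\le V_0$, with $V_0$ independent of $L$, so Proposition 1 applies.

On the remaining compact interval $V_0\le V\le3.5$, the dimer energy and the sums $I_k$ converge uniformly to their infinite-lattice values. The strict inequalities of Appendix A then imply condition (6) for large $L$. ∎
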